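\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\BC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}

\begin{document}

\title[Border rank of thin matrix multiplication]{The border rank of thin matrix multiplication is $n^2+n^{1+o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\MM{n,m,n}$ for the tensor that multiplies an $n\times m$ matrix by an $m\times n$ matrix, and $\ur$ for border rank. Conner, Harper and Landsberg showed that $\ur(\MM{n,2,n})-n^2$ grows at least linearly in $n$. We determine the exponent of this second order term. We prove
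(i) $\ur(\MM{n,m,n})\le n^2+n^{1+o(1)}$ whenever $m=n^{o(1)}$,
(ii) $\ur(\MM{n,m,n})\ge n^2+(m-1)n$ for all $m,n$, so that both the exponent and the range of $m$ in (i) are optimal, and
(iii) $\ur(\MM{n,2,n})>n^2+1.44n$ for large $n$, where the best earlier coefficient was $3\sqrt6-6\approx1.348$.

The upper bound comes from degenerating a monomial algebra of minimal border rank. All of its basis vectors, apart from roughly a square root of them, become entries of a matrix product.
\end{abstract}

\maketitle

\section{Introduction}

The product of a $u\times m$ matrix and an $m\times w$ matrix is encoded by the trilinear form
\[
\MM{u,m,w}=\sum_{i=1}^u\sum_{v=1}^m\sum_{j=1}^w x_{iv}\,y_{vj}\,z_{ij}.
\]
The \emph{border rank} $\ur(T)$ of a complex trilinear form $T$ is the least $r$ for which $T$ is a limit of sums of $r$ products of three linear forms, one in each group of variables. Permuting $u,m,w$ does not change $\ur(\MM{u,m,w})$.

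The leading order of these border ranks is now well understood. The exponent of square matrix multiplication is $9/4$ \cite{OA1,OA2}, and $\MM{n,n^\alpha,n}$ has border rank $n^{2+o(1)}$ exactly when $\alpha\le 1/2$ \cite{Uz,VW}. See also \cite{Cop,Lee} for sharper bounds when $\alpha$ is small. For fixed $m$, Brockett and Dobkin \cite{BD} showed in 1976 that $n^2+o(n^2)$ multiplications suffice. Since there are $n^2$ independent outputs, the quantity of interest for such thin products is the \emph{excess}
\[
e_m(u,w):=\ur(\MM{u,m,w})-uw .
\]
Conner, Harper and Landsberg \cite{CHL} used the border apolarity method of Buczy\'nska and Buczy\'nski \cite{BB} to bound $e_2(n,n)$ and $e_3(n,n)$ from below by linear functions of $n$. This left a gap between $\Omega(n)$ and $o(n^2)$. We close it up to a factor $n^{o(1)}$, and we also raise the linear lower bounds.

\subsection{Results}

\begin{theorem}\label{upper}
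For every $\epsilon>0$ there is a constant $C$ such that, for all $m\ge2$ and $u\le w$,
\[
\ur(\MM{u,m,w})\le uw+m^Cu^{\epsilon}w .
\]
In particular, $\ur(\MM{n,m,n})\le n^2+m^Cn^{1+\epsilon}$.
\end{theorem}

We know of no earlier upper bound on $e_m(n,n)$ that is close to linear, even for $m=2$.

\begin{theorem}\label{koszul}
For all $u,m,w\ge 1$, $\ur(\MM{u,m,w})\ge uw+(m-1)w$.
\end{theorem}

For $u=w=n$ and $m\ge3$, the coefficient of $n$ in the bounds of \cite{CHL} does not grow with $m$. It is about $1.6$ in the revised version of that paper, while the first arXiv version states about $2.16$. The coefficient $m-1$ exceeds the former for $m\ge3$ and both for $m\ge4$. Theorem \ref{koszul} needs no new method. It uses the Koszul flattening of Landsberg and Ottaviani \cite{LO}, who obtained the case $u=m$, with a different choice of exterior power.

Together these two theorems settle the second order exponent.

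\begin{corollary}\label{cor}
Let $m=m(n)\ge2$. Then $\ur(\MM{n,m,n})=n^2+n^{1+o(1)}$ if and only if $m=n^{o(1)}$.
\end{corollary}

For $m=2$ we prove more than Theorem \ref{koszul} gives.

\begin{theorem}\label{lower}
For all sufficiently large $n$, $\ur(\MM{n,2,n})>n^2+1.44\,n$.
\end{theorem}

The best earlier bound was $n^2+(3\sqrt6-6-o(1))n$, obtained in \cite{CHL} from the border apolarity tests in degrees $(210)$ and $(120)$. We combine these with the test in degree $(220)$.

\begin{remark}
We do not decide whether $e_2(n,n)=O(n)$. The constant $C$ given by our proof tends to infinity as $\epsilon\to0$. Theorem \ref{upper} does show that no method can prove a lower bound $n^2+n^{1+\epsilon}$ for fixed $m$ and $\epsilon>0$.
\end{remark}

\subsection{Overview}
Section \ref{prelim} collects three elementary lemmas. The main construction is in \S\ref{degen}, and Theorem \ref{upper} is deduced from it in \S\ref{upperpf}. Theorems \ref{lower} and \ref{koszul} are proved in \S\ref{lowerpf} and \S\ref{koszulpf}, which can be read independently of the rest.

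\section{Preliminaries}\label{prelim}

\subsection{Definitions/Notation}
We work over $\BC$ and write $[q]=\{1,\dots,q\}$. Border rank is subadditive, it is submultiplicative under Kronecker products, and it does not increase under linear substitutions or limits \cite{BCS}. Hence $e_m(u,w)$ is symmetric in $u,w$ and nondecreasing in $m$. Moreover, if a $u\times w$ rectangle is cut into rectangles, then $e_m(u,w)$ is at most the sum of their excesses. A \emph{half} of a set $D$ of even size is any subset of size $|D|/2$.

\subsection{Weights}

\begin{lemma}\label{weights}
Give each variable of a trilinear form $T$ a real weight, and give each term the sum of the weights of its three variables. If all terms of $T$ have weight at least $0$, then the sum of its terms of weight $0$ has border rank at most $\ur(T)$.
\end{lemma}

\begin{proof}
Multiply each variable of weight $a$ by $t^a$, and let $t$ decrease to $0$.
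\end{proof}

\subsection{Partial matrix multiplication}
Given finite sets of \emph{rows} and \emph{columns}, and a set $\Pi$ of pairs (row, column), put
\[
T_\Pi=\sum_{(\alpha,\beta)\in\Pi}\ \sum_{v=1}^m x_{\alpha v}\,y_{v\beta}\,z_{\alpha\beta}.
\]
We call $m$ the \emph{inner dimension}. Two columns are \emph{twins} if $\Pi$ pairs them with the same rows. The next lemma uses general linear combinations to fill in a partial product, an idea of Sch\"onhage \cite{Sch}.

\begin{lemma}\label{pack}
Suppose the columns are partitioned into $g$ groups of $N$ twins. Put $u=|\Pi|/N$ and $w=gN$. Then $e_m(u,w)\le g\,(\ur(T_\Pi)-|\Pi|)$.
\end{lemma}

\begin{proof}
We compute the product of a $u\times m$ matrix $X$ and an $m\times w$ matrix $Y$ with $g$ copies of $T_\Pi$. Cut $Y$ into $g$ blocks of $N$ columns, and index the blocks, the groups and the copies by $\mathbb Z/g$. Choose vectors $\xi_{c,\alpha}\in\BC^u$, one for each copy $c$ and row $\alpha$, such that any $u$ of them are independent. In copy $c$, substitute $\xi_{c,\alpha}^TX$ for row $\alpha$, and block $b+c$ of $Y$ for group $b$.

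A column $y$ of $Y$ visits each group once. So the outputs include $\xi_{c,\alpha}^TXy$ for exactly $u$ pairs $(c,\alpha)$, and these determine $Xy$ linearly. Thus $\ur(\MM{u,m,w})\le g\,\ur(T_\Pi)$, and $uw=g|\Pi|$.
\end{proof}

\subsection{Covering families}

\begin{lemma}\label{cover}
Let $0<\delta<1$ and let $Q$ be a finite set with $1\le d\le|Q|$. There is a family $\mathcal F(Q,d)$ of at most $2|Q|\delta^{-d}$ subsets of $Q$ of size $d$ such that every $Y\subset Q$ with $|Y|\ge\delta|Q|+d$ contains a member of $\mathcal F(Q,d)$.
\end{lemma}

\begin{proof}
A uniformly random $d$-subset lies in a given $Y$ with probability at least $\delta^d$. Take $\lceil|Q|\delta^{-d}\rceil$ independent samples. They all fail for $Y$ with probability at most $e^{-|Q|}$, and there are at most $2^{|Q|}$ sets $Y$.
\end{proof}

\section{The degeneration}\label{degen}

Fix $0<\eta\le1/10$ and an integer $q\ge8^{1/\eta}$. In this section implied constants depend only on $\eta$ and $q$, and $\ell$ is a sufficiently large integer. Let $h$ be any even integer with $\ell^2\le h\le3\ell^2$, and put
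\[
k=2^{\ell-1}h,\qquad N=q^k .
\]

\begin{proposition}\label{main}
There is a tensor $T_\Pi$ with inner dimension $m\ge N^{\Omega(1)}$ such that:
\begin{enumerate}
\item it has at most $N^{1+2\eta}$ columns, and they can be partitioned into groups of $N$ twins;
\item $N^2\le|\Pi|\le N^{2+\eta}$;
\item $\ur(T_\Pi)\le|\Pi|+N^{1+2\eta}$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. The idea is to factor each monomial of a certain algebra in $m$ ways, by sharing a set of its variables between the two factors. For this to give matrix multiplication, the two factors must agree on which variables are shared. We use weights to force agreement on a very small set $D_0$. The way $D_0$ is shared then specifies a larger set $D_1$, the way $D_1$ is shared specifies $D_2$, and so on. The point is that every monomial whose degree is a little more than half the top degree survives.

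\subsection{The algebra}
The algebra $\BC[s_1,\dots,s_q]/(s_1,\dots,s_q)^2$ has structure tensor
\[
x_0y_0z_0+\sum_{i=1}^q(x_0y_i+x_iy_0)z_i
=\lim_{t\to0}\frac1t\Big[\sum_{i=1}^q(x_0+tx_i)(y_0+ty_i)z_i+x_0y_0\Big(tz_0-\sum_{i=1}^qz_i\Big)\Big].
\]
Let $\mathcal A$ be the tensor product of $2k$ copies of it, indexed by $P=[2k]$. The structure tensor of $\mathcal A$ has border rank at most $(q+1)^{2k}=\dim\mathcal A$.

A monomial of $\mathcal A$ consists of a \emph{support} $Z\subset P$ and a \emph{coloring} $Z\to[q]$. The product of two monomials is their union if their supports are disjoint, and zero otherwise. Call a set $Z$, or a monomial with support $Z$, \emph{large} if $|Z|\ge(1+\eta)k$. Since $4^k\le N^\eta$,
\begin{equation}\label{count}
N^2\le\#\{\text{large monomials}\}\le N^{2+\eta},\qquad
\#\{\text{other monomials}\}\le N^{1+2\eta}.
\end{equation}

\subsection{The tree}
Bisect the interval $P$ repeatedly, $\ell$ times. The resulting intervals of length $h$ are the \emph{leaves}. For a leaf $H$, let
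\[
P=H_0\supset H_1\supset\dots\supset H_\ell=H
\]
be the intervals of the bisection containing it, and put $H_s'=H_{s-1}\setminus H_s$. Fix an integer $p$ with $2^{-p}\le\eta/4$. Attach to $H$ the sets
\[
Q_{\rm in}=H_{\ell-p}\setminus H_\ell,\qquad Q_{\rm out}=H_0\setminus H_p .
\]
The sets $H,Q_{\rm in},Q_{\rm out}$ are disjoint. The sets $\{2i-1,2i\}$ are called \emph{pairs}, and each leaf is a union of pairs.

For large $Z$, let $H(Z)$ be the leaf reached by always moving to the subinterval containing more elements of $Z$, and to the left one in case of a tie. For $H=H(Z)$ we have $|Z\cap H_s|\ge\frac{1+\eta}2|H_s|$ for all $s$. It follows that
\begin{align}
&|Z\cap H_s'|\ge\eta|H_s'|\quad\text{for }1\le s\le\ell,\label{sib}\\
&|Z\cap Q|\ge(\tfrac12+\tfrac\eta4)|Q|\quad\text{for }Q=Q_{\rm in},Q_{\rm out},\label{ann}\\
&Z\cap H\text{ contains at least }\eta h/2\text{ pairs}.\label{pairs}
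\end{align}

\subsection{A sequence of sizes}
Put $\delta=\frac12+\frac\eta8$ and $\theta=2^{-p}\eta/16$. Since $\delta>1/2$, we can fix $\lambda>1$ with $\delta^{-\lambda^2}<2$. As $\binom d{d/2}\ge2^d/(d+1)$, there is a constant $K$ such that
\begin{equation}\label{room}
2L\,\delta^{-\lambda^2d}\le\binom d{d/2}\qquad\text{for all }L\ge2\text{ and all even }d\ge K\log L .
\end{equation}

Let $d_0=2\lceil\log^2\ell\rceil$, and let $d_i$ be the least even integer at least $\lambda d_{i-1}$. Then $d_i\le\lambda^2d_{i-1}$ and $d_1+\dots+d_i=O(d_{i-1})$. Let $t$ be the first index with $d_1+\dots+d_t>\theta k$. For $1\le i\le t$, put $Q_i=Q_{\rm in}$ if $d_1+\dots+d_i\le\theta h$, and $Q_i=Q_{\rm out}$ otherwise.

In both cases $d_{i-1}\ge K\log|Q_i|$. Indeed, in the first case $\log|Q_i|=O(\log\ell)$ and $d_{i-1}\ge d_0$. In the second, $\log|Q_i|=O(\ell)$ and $d_{i-1}=\Omega(\ell^2)$.

Finally, replace $d_t$ by the largest even integer satisfying $(q/\delta)^{d_t}\le\delta^{-d_{t-1}}$. Then $d_t\le d_{t-1}$, and $d_t=\Omega(d_{t-1})=\Omega(k)$. Thus
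\begin{equation}\label{usage}
\sum_{i:\,Q_i=Q_{\rm in}}d_i\le\theta h,\qquad\sum_{i=1}^td_i\le2\theta k .
\end{equation}
For each leaf fix families $\mathcal F_i=\mathcal F(Q_i,d_i)$ as in Lemma \ref{cover}. By \eqref{room},
\begin{equation}\label{codes}
|\mathcal F_i|\le\binom{d_{i-1}}{d_{i-1}/2}\quad(1\le i<t),\qquad
q^{d_t}|\mathcal F_t|\le\binom{d_{t-1}}{d_{t-1}/2}.
\end{equation}
The inner dimension will be $m=\binom{d_t}{d_t/2}\ge N^{\Omega(1)}$.

\subsection{Frames and shapes}
A \emph{seed} in a leaf $H$ is a set $D_0\subset H$ of $d_0$ even numbers. Write $D_0^-$ for the set of their partners in the pairs. Number the seeds of each leaf by distinct positive integers $\nu(D_0)\le h^{d_0}$. Note that
\begin{equation}\label{fewseeds}
h^{d_0}=\exp(O(\log^3\ell))\le\eta k/2 .
\end{equation}
For large $Z$, let $\nu(Z)$ be the least number of a seed $D_0$ in $H(Z)$ with $D_0^-\cup D_0\subset Z$. Such a seed exists by \eqref{pairs}.

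A \emph{frame} is a tuple $(H,D_0,D_1,\dots,D_t)$, where $H$ is a leaf, $D_0$ is a seed in $H$, and the sets $D_i\in\mathcal F_i$ are pairwise disjoint. Write
\[
G=D_0^-\cup D_0\cup D_1\cup\dots\cup D_t .
\]
A \emph{row shape} is a frame together with a set $I^\circ\subset P\setminus(G\cup H)$ such that
\begin{equation}\label{rowshape}
|(I^\circ\cup G)\cap H_s|<|I^\circ\cap H_s'|\qquad\text{for }1\le s\le\ell .
\end{equation}
A \emph{column shape} is a frame together with a set $J^\circ\subset P\setminus G$ such that $|J^\circ|=k+\nu(D_0)$. A row shape and a column shape \emph{split} a large set $Z$ if they have the same frame, and
\[
H=H(Z),\qquad\nu(D_0)=\nu(Z),\qquad Z=I^\circ\sqcup G\sqcup J^\circ .
\]

\begin{lemma}\label{split}
Every large set $Z$ is split by some row shape and column shape.
\end{lemma}

\begin{proof}
The leaf and the seed are prescribed. By \eqref{usage}, the sets $D_i$ will occupy at most a fraction $2\theta\le\eta/8$ of each of $Q_{\rm in}$ and $Q_{\rm out}$. So by \eqref{ann}, once $D_1,\dots,D_{i-1}$ are chosen, at least $\delta|Q_i|+d_i$ elements of $Z\cap Q_i$ remain unused. Choose $D_i\in\mathcal F_i$ among them. This gives a frame with $G\subset Z$.

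Put $g_s=|G\cap H_s'|$, and define $a_\ell=2d_0$ and $a_{s-1}=2a_s+1+g_s$. Then
\[
\frac{a_{s-1}}{|H_{s-1}|}=\frac{a_s}{|H_s|}+\frac{1+g_s}{|H_{s-1}|}.
\]
Summing and using \eqref{usage}, for all $0\le s\le\ell$ we get
\begin{equation}\label{sparse}
\frac{a_s}{|H_s|}\le\frac{2d_0+1}h+\theta+2^p\theta\le\frac\eta4 .
\end{equation}
For $s=\ell,\dots,2$, put $a_s+1$ elements of $(Z\cap H_s')\setminus G$ into $I^\circ$. There are enough of them by \eqref{sib}, because $a_s+1+g_s\le a_{s-1}\le\eta|H_s'|/2$. Now $|(I^\circ\cup G)\cap H_s|=a_s$ for all $s\ge1$, so \eqref{rowshape} holds for $s\ge2$.

It remains to put
\[
b=|Z|-k-\nu(D_0)-a_1-g_1
\]
elements of $(Z\cap H_1')\setminus G$ into $I^\circ$. There are enough of them, because $|Z|-k\le|Z\cap H_1'|$. By \eqref{fewseeds} and \eqref{sparse},
\[
b-(a_1+1)=|Z|-k-\nu(D_0)-a_0\ge\eta k-\eta k/2-\eta k/2=0,
\]
so \eqref{rowshape} holds for $s=1$ too. The set $J^\circ=Z\setminus(I^\circ\cup G)$ has $|Z|-a_1-g_1-b=k+\nu(D_0)$ elements.
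\end{proof}

\subsection{Rows and columns}
By \eqref{codes} we may fix the following injective maps, for each leaf and each possible set $D_{i-1}$. For $1\le i<t$, one goes from $\mathcal F_i$ to the halves of $D_{i-1}$. For $i=t$, one goes from the set of all $(D_t,\kappa)$, with $D_t\in\mathcal F_t$ and $\kappa:D_t\to[q]$, to the halves of $D_{t-1}$. A frame and a coloring $\kappa$ of $D_t$ thus determine halves $S_i\subset D_i$ for $0\le i<t$, and
\begin{equation}\label{decode}
\begin{gathered}
(H,D_i,S_i)\text{ determines }D_{i+1}\text{ for }0\le i<t,\\
(H,D_{t-1},S_{t-1})\text{ also determines }\kappa .
\end{gathered}
\end{equation}

A \emph{row} $\alpha$ consists of a row shape, a coloring $\kappa$ of $D_t$, and a coloring of $I^\circ\cup D_0^-\cup\bigcup_{i<t}S_i$. A \emph{column} $\beta$ consists of a column shape, a coloring $\kappa$ of $D_t$, and a coloring of $J^\circ\cup\bigcup_{i<t}(D_i\setminus S_i)$.

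Number the halves of each possible $D_t$ by $[m]$. For $v\in[m]$, let $S_t$ be the $v$-th half of $D_t$. To the variables $x_{\alpha v}$ and $y_{v\beta}$ attach the monomials with supports
\[
I=I^\circ\cup D_0^-\cup\bigcup_{i=0}^tS_i\qquad\text{and}\qquad J=J^\circ\cup\bigcup_{i=0}^t(D_i\setminus S_i),
\]
formed and colored using the data of $\alpha$ and of $\beta$ respectively. With $k'=k+\frac12\sum_{i=0}^td_i$, these supports satisfy
\begin{align}
&|I\cap H_s|<|I\cap H_s'|\quad\text{for }1\le s\le\ell,\label{P1}\\
&D_0^-\subset I\cap H\subset D_0^-\cup D_0,\label{P2}\\
&|J|=k'+\nu(D_0).\label{P3}
\end{align}
Let
\[
\Phi=\sum x_{\alpha v}\,y_{v'\beta}\,z_\zeta ,
\]
where the sum is over all $\alpha,v,v',\beta$ for which the product of the two attached monomials is a large monomial $\zeta$. The form $\Phi$ arises from the structure tensor of $\mathcal A$ by linear substitutions, so $\ur(\Phi)\le\dim\mathcal A$.

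\subsection{Proof of Proposition \ref{main}}
We apply Lemma \ref{weights} several times, starting from $\Phi$. Each application is to the terms left by the previous one. In any term, $I,J$ and $Z=I\sqcup J$ denote the three supports. Weights are listed in the order $x,y,z$, and each depends only on its own variable.

\smallskip\noindent\emph{Step 1: the leaves agree.}
Each variable has a leaf: that of its row, that of its column, or $H(Z)$. We treat $s=1,\dots,\ell$ in turn. Suppose that in every remaining term the three leaves have the same $H_{s-1}$. For $X\subset P$, let $\Delta(X)$ be the number of elements of $X$ in the left subinterval of $H_{s-1}$ minus the number in the right one. Let $\sigma_x,\sigma_y,\sigma_z$ be $+1$ or $-1$ according as the leaf of the variable lies on the left or on the right. By \eqref{P1} and the definition of $H(Z)$,
\[
\sigma_x\Delta(I)<0,\qquad\sigma_z(\Delta(Z)+\tfrac12)>0 .
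\]
Use the weights
\[
-\sigma_x\Delta(I),\qquad-\sigma_y(\Delta(J)+\tfrac12),\qquad\sigma_z(\Delta(Z)+\tfrac12).
\]
Since $\Delta(Z)=\Delta(I)+\Delta(J)$, their sum is
\[
(\sigma_y-\sigma_x)\Delta(I)+(\sigma_z-\sigma_y)(\Delta(Z)+\tfrac12).
\]
Both summands are nonnegative, and both vanish exactly when $\sigma_x=\sigma_y=\sigma_z$. After $\ell$ rounds, the remaining terms are exactly those whose three variables have the same leaf $H$.

\smallskip\noindent\emph{Step 2: the seed of the row lies in $Z$.}
Let $f(X)$ be the number of pairs contained in $X\cap H$. Use the weights $d_0$, $f(J)$, $-f(Z)$. By \eqref{P2}, $I$ meets exactly $d_0$ pairs of $H$, and none of these is contained in $J$. Any other pair of $H$ lies in $Z$ if and only if it lies in $J$. So the total weight is nonnegative, and it is zero exactly when $D_0^-\cup D_0\subset Z$ for the seed $D_0$ of the row.

\smallskip\noindent\emph{Step 3: it is the first such seed.}
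Let $\nu_x$ and $\nu_y$ be the numbers of the seeds of the row and the column. Use the weights $\nu_x$, $0$, $-\nu(Z)$. The total is nonnegative by Step 2, and the terms with $\nu_x=\nu(Z)$ remain.

\smallskip\noindent\emph{Step 4: the seeds agree.}
Use the weights
\[
\nu_x^2+2\nu_x(|I|+k'),\qquad\nu_y^2,\qquad-2\nu(Z)|Z| .
\]
By \eqref{P3}, $|Z|=|I|+k'+\nu_y$. By Step 3 the total is therefore $(\nu_x-\nu_y)^2$, and the terms with $\nu_x=\nu_y$ remain. (Square weights go back to Strassen \cite{Str}. Their use to pass a label from two tensor factors to the third is modeled on the separation argument in \cite{OA1}.)

\smallskip
In each remaining term the row and the column have the same $H$ and $D_0$. Let $S_0$ and $S_0'$ be their halves of $D_0$. Since $I\cap J=\emptyset$, we have $S_0\cap(D_0\setminus S_0')=\emptyset$, so $S_0=S_0'$. By \eqref{decode} they have the same $D_1$. Repeating this argument shows that they have the same frame and the same $\kappa$, and finally that $v=v'$. In particular their shapes split $Z$.

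Conversely, suppose $\alpha$ and $\beta$ have the same $\kappa$ and their shapes split a large set. Then the monomials of $x_{\alpha v}$ and $y_{v\beta}$ have a nonzero product $\zeta$ that does not depend on $v$. All $m$ terms $x_{\alpha v}y_{v\beta}z_\zeta$ have weight zero in Steps 1--4, so they remain.

\smallskip\noindent\emph{Step 5: one splitting for each $Z$.}
Number the row shapes. Give $x_{\alpha v}$ the number of its shape as its weight, and give the $y$ variables weight $0$. Give $z_\zeta$ minus the least number of a row shape occurring in a splitting of $Z$, which exists by Lemma \ref{split}. The set $Z$ and the row shape determine the column shape, so exactly one splitting of each large $Z$ remains.

\smallskip
Given that splitting, a monomial $\zeta$ with support $Z$ determines $\kappa$, hence $S_0,\dots,S_{t-1}$, and hence a unique row and column. We have therefore reached a tensor $T_\Pi$ in which $\Pi$ is in bijection with the large monomials. Since $\ur(T_\Pi)\le\dim\mathcal A$, assertions (2) and (3) follow from \eqref{count}.

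Columns with the same shape and the same $\kappa$ are twins. Their number is a multiple of $q^k=N$, because $|J^\circ|\ge k$. By \eqref{decode}, a column $\beta$ is determined by $H$, $D_0$ and the monomial of $y_{1\beta}$, since $S_i=D_i\setminus J$. By \eqref{usage}, \eqref{fewseeds} and \eqref{P3}, $|J|\le(1+\eta)k$. So the number of columns is at most
\[
2^\ell h^{d_0}\,4^kq^{(1+\eta)k}\le8^kN^{1+\eta}\le N^{1+2\eta}.
\]
This proves (1). \qed

\section{Proof of Theorem \ref{upper}}\label{upperpf}

We may assume $\epsilon<1$. Put $\eta=\epsilon/10$ and $\tau=3^{-1/\epsilon}$.

\begin{lemma}\label{tile}
There are constants $c>0$ and $u_*\ge1$, depending only on $\epsilon$, with the following property. For all $u\ge u_*$ and $m\le u^c$, there are positive integers $u_0,w_0\le\tau u$ with $e_m(u_0,w_0)\le u_0w_0\,u^{\epsilon-1}$.
\end{lemma}

\begin{proof}
The ratio of consecutive values of $k$ allowed in \S\ref{degen} tends to $1$. Indeed, $h\ge\ell^2$ moves in steps of $2$, and the ranges of $k$ for consecutive large $\ell$ overlap. So for large $u$ we can choose $N=q^k$ with $N^{1+2\eta}\le\tau u$ and $N\ge u^{1-3\eta}$.

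Apply Lemma \ref{pack} to the tensor of Proposition \ref{main}, whose inner dimension is at least $u^c$ for a suitable $c$. We obtain $u_0\le N^{1+\eta}$ and $w_0\le N^{1+2\eta}$ such that, for all $m\le u^c$,
\[
\frac{e_m(u_0,w_0)}{u_0w_0}\le\frac{N^{1+2\eta}}{|\Pi|}\le N^{2\eta-1}\le u^{5\eta-1}\le u^{\epsilon-1}.\qedhere
\]
\end{proof}

Fix $m\ge2$, and put $u_1=\max(u_*,m^{1/c})$ and $L=3mu_1$. Then $L\le m^C$ for some $C$ depending only on $\epsilon$. We show by induction on $u$ that $e_m(u,w)\le Lu^\epsilon w$ for all $w\ge u$.

If $u<u_1$, the usual algorithm gives $e_m(u,w)\le muw\le Lw$. Otherwise take $u_0,w_0$ from Lemma \ref{tile}, and fill a corner of the $u\times w$ rectangle with the largest possible grid of $u_0\times w_0$ blocks. These blocks have total excess at most $u^\epsilon w$. The rest consists of at most two rectangles, each with shorter side at most $\tau u$ and longer side at most $w$. By induction,
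\[
e_m(u,w)\le u^\epsilon w+2L(\tau u)^\epsilon w=(1+\tfrac23L)\,u^\epsilon w\le Lu^\epsilon w .
\]
This proves Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}\label{lowerpf}

\subsection{The tests}
We recall the part of border apolarity \cite{BB,CHL} that we need. Regard $T=\MM{n,2,n}$ as an element of $A\ot B\ot C$, where $A=U^*\ot V$, $B=V^*\ot W$ and $\dim V=2$. Suppose
\[
\ur(T)\le r:=n^2+\lfloor1.44n\rfloor .
\]
Consider the $r$-planes $E\subset A\ot B$ that contain $T(C^*)=U^*\ot\operatorname{Id}_V\ot W$ and for which the bigraded ring
\[
\mathcal S=\operatorname{Sym}(A^*\oplus B^*)/(E^\perp)
\]
satisfies
\begin{equation}\label{tests}
\dim\mathcal S_{21},\ \dim\mathcal S_{12},\ \dim\mathcal S_{22}\ \ge r .
\end{equation}
Condition \eqref{tests} is closed, and it holds when $E$ is spanned by $r$ independent rank one elements. A limit of such spans along an approximation of $T$ contains $T(C^*)$. So these planes form a nonempty projective variety, stable under $GL(U)\times GL(V)\times GL(W)$. By Borel's fixed point theorem we may take $E$ to be fixed by a Borel subgroup.

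Then $E$ is a direct sum of subspaces $E_{ij}\subset V\ot V^*$, one for each \emph{cell} $(i,j)\in[n]^2$. Each $E_{ij}$ is the span of $\operatorname{Id}_V$ and the Borel fixed subspace of $\mathfrak{sl}(V)$ of some dimension $\mu_{ij}\in\{0,1,2,3\}$. With suitably ordered bases, the \emph{labels} $\mu_{ij}$ are nonincreasing in $i$ and in $j$. They sum to $r-n^2$. In suitable coordinates $x_i,x_i'$ on $A$ and $y_j,y_j'$ on $B$, the relations of $\mathcal S$ are
\begin{equation}\label{rels}
x_i'y_j'=0\ \text{ if }\mu_{ij}\le2,\qquad
x_iy_j'=x_i'y_j\ \text{ if }\mu_{ij}\le1,\qquad
x_iy_j=0\ \text{ if }\mu_{ij}=0 .
\end{equation}

\subsection{Local contributions}
The ring $\mathcal S$ is graded by the row and column indices. For example, $\mathcal S(i,i';j)$ denotes the span of the products of one variable with row index $i$, one with row index $i'$, and one with column index $j$. Put
\[
\bar a=\max(a-1,0),\qquad F(a,b)=ab-\tfrac14\bar a\bar b .
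\]
Part (2) of the next lemma is a form of the count made in \cite{CHL}.

\begin{lemma}\label{local}
Let $i<i'$ and $j<j'$, and write $d=\mu_{ij}$, $a=\mu_{ij'}$, $b=\mu_{i'j}$, $c=\mu_{i'j'}$. Each assertion involves only the indices appearing in it.
\begin{enumerate}
\item If $d=0$, then $\mathcal S(i,i;j)$, $\mathcal S(i;j,j)$ and $\mathcal S(i,i;j,j)$ vanish.
\item $\dim\mathcal S(i,i';j)\le\bar d+2b$.
\item $\dim\mathcal S(i,i';j,j)\le(d+1)b$.
\item $\dim\mathcal S(i,i';j,j')\le F(a,b)+F(c,d)$. If $c=0$, this dimension is at most $\bar a\bar b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a cell $(k,j)$ has label $0$. Then $\mathcal S(k;j)$ is spanned by $z=x_ky_j'=x_k'y_j$. For any row $i$, including $i=k$, we have $zx_i'=0$ if $\mu_{ij}\le2$, and $zx_i=x_ky_jx_i'=0$ if $\mu_{ij}\le1$. So at most $\bar\mu_{ij}$ of the variables $x_i,x_i'$ fail to annihilate $z$. The same holds with rows and columns exchanged. This gives (1), the case $b=0$ of (2) and (3), and the case $c=0$ of (4), since $\bar a\bar b\le F(a,b)$.

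Now assume all labels involved are positive. For (2) and (4), take the indices as the vertices of a path or a $4$-cycle, with the cells as edges. A monomial is a choice of primed vertices. By \eqref{rels}, a prime may be moved along an edge of label $1$, and two primes joined by an edge of label at most $2$ give zero. Delete the edges of label $3$, contract those of label $1$, and discard loops. The dimension is at most the number of independent sets of the resulting graph.

For $(d,b)=(1,1),(2,1),(3,1),(2,2),(3,2),(3,3)$ the path gives $2,3,4,5,6,8$, which proves (2). For (4) we may assume $a\le b$, so that $c\le a\le b\le d$. The cases are as follows.
\[
\begin{array}{c|cccccc|cccc|c}
c&1&1&1&1&1&1&2&2&2&2&3\\
a,b&1,1&1,2&1,3&2,2&2,3&3,3&2,2&2,2&2,3&3,3&3,3\\
d&\ge1&\ge2&3&\ge2&3&3&2&3&3&3&3\\ \hline
\text{dimension at most}&2&3&4&5&6&8&7&8&10&12&16\\
F(a,b)+F(c,d)\text{ at least}&2&4&6&5.75&8.5&11&7.5&9.25&11&13.5&16
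\end{array}
\]

For (3) with $b\ge2$ the relations are monomials. They leave $6,8,12$ monomials for $(d,b)=(2,2),(3,2),(3,3)$. For $b=1$, the space $\mathcal S(i';j,j)$ is spanned by $x_{i'}y_j^2$ and $x_{i'}y_jy_j'$. Multiplying by $x_i$ and $x_i'$ gives four monomials. One vanishes if $d\le2$, and two others coincide if $d=1$.
\end{proof}

\subsection{Summing the contributions}
The cells with positive label form a Young diagram $\Lambda$ with at most $1.44n$ cells. Let $\Lambda_X$ be the set of its cells with $i>n^{2/3}$, and $\Lambda_Y$ the set of those with $j>n^{2/3}$. For large $n$ these are disjoint, since $ij\le|\Lambda|$ on $\Lambda$. Define $R,S,X,Y$ by
\[
Rn=\sum_\Lambda\mu_{ij},\quad Sn=\sum_\Lambda\bar\mu_{ij},\quad
Xn=\sum_{\Lambda_X}(\mu_{ij}+1),\quad Yn=\sum_{\Lambda_Y}(\mu_{ij}+1).
\]
On $\Lambda$ we have $\mu+1=2\mu-\bar\mu$ and $0\le3-\mu=2\mu-3\bar\mu$. Hence
\begin{equation}\label{easy}
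S\le\tfrac23R,\qquad X+Y\le2R-S,\qquad4|\Lambda_X|\le(X+2R-3S)n .
\end{equation}
Among the pairs of cells of $\Lambda$ in a common column, all but $O(n^{5/3})$ lie in $\Lambda_X$. The same holds for rows and $\Lambda_Y$. By Lemma \ref{local}(1), the graded pieces involving a single cell contribute $O(n)$ to each dimension in \eqref{tests}.

Write the bound in Lemma \ref{local}(2) as $(\bar d+\bar b)+(2b-\bar b)$. The first summands total at most $Sn^2$. The second summand is $0$ if $b=0$, and otherwise it is $b+1\le\frac12((b+1)+(d+1))$. So the second summands total at most $\frac12|\Lambda_X|Xn+o(n^2)$. By \eqref{tests} and \eqref{easy},
\begin{equation}\label{t21}
1\le S+\tfrac18X(X+2R-3S)+o(1),
\end{equation}
and by symmetry the same holds with $Y$ in place of $X$.

For $\mathcal S_{22}$, charge $F(a,b)$ to every unordered pair of cells of $\Lambda$ with labels $a,b$. The total charge is at most $(\frac12R^2-\frac18S^2)n^2$. By Lemma \ref{local}(4), each $\mathcal S(i,i';j,j')$ is paid for by the two diagonals of its $2\times2$ array. We make two corrections.

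First, consider two cells of $\Lambda$ in a common column, with labels $d\ge b$. Then
\[
(d+1)b\le bd+\tfrac12(b+d)=F(b,d)+\tfrac14(b+1)(d+1).
\]
By Lemma \ref{local}(3), such pairs and their analogues in rows require an extra charge of at most $\frac18(X^2+Y^2)n^2+o(n^2)$.

Second, let $(i,j')\in\Lambda_Y$ and $(i',j)\in\Lambda_X$ have labels $a$ and $b$. Then $i<i'$, $j<j'$ and $\mu_{i'j'}=0$. By Lemma \ref{local}(4), this pair was overcharged by at least
\[
F(a,b)-\bar a\bar b=\tfrac14(a+1)(b+1)+\tfrac12\big(1-(a-2)(b-2)\big)\ge\tfrac14(a+1)(b+1).
\]
So we may subtract $\frac14XYn^2$. Altogether, \eqref{tests} gives
\begin{equation}\label{t22}
1\le\tfrac12R^2-\tfrac18S^2+\tfrac18(X-Y)^2+o(1).
\end{equation}

\subsection{The inequalities have no solution}
Suppose the theorem fails for infinitely many $n$. Pass to a subsequence along which $R,S,X,Y$ converge, and use the same letters for the limits. Then $R=1.44$, and by symmetry we may assume $Y\le X$. Write $S=0.96-t$ with $0\le t\le0.96$. Then \eqref{easy}, \eqref{t21} and \eqref{t22} become
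\[
X+Y\le1.92+t,\qquad Y(Y+3t)\ge0.32+8t,\qquad(X-Y)^2\ge0.6272-1.92t+t^2 .
\]
The last inequality implies $X-Y\ge0.79-2t$. This is trivial for $t\ge0.395$, and for smaller $t$ it follows from
\[
0.6272-1.92t+t^2-(0.79-2t)^2=0.0031+t(1.24-3t)>0 .
\]
Hence $Y\le0.565+1.5t$. If $t\le\frac12$, then
\[
Y(Y+3t)\le0.319225+3.39t+6.75t^2<0.32+8t .
\]
If $t>\frac12$, use $Y\le\frac12(1.92+t)\le1.44$ instead to get
\[
Y(Y+3t)\le2.0736+4.32t<0.32+8t .
\]
Both cases contradict the second inequality. \qed

\section{Proof that $\ur(\MM{u,m,w})\ge uw+(m-1)w$}\label{koszulpf}

We use the projection of \cite{LO} and a leading term argument like that of \cite{LM}. Let $A'$ have basis $e_0,\dots,e_{u+m-2}$. Number the indices from zero and substitute $e_{i+v}$ for $x_{iv}$. This gives a tensor in $A'\ot B\ot C$ whose border rank is at most $\ur(\MM{u,m,w})$. Its Koszul flattening $\Lambda^{m-1}A'\ot C^*\to\Lambda^mA'\ot B$ is the direct sum of $w$ copies of
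\[
\psi:\Lambda^{m-1}A'\ot\BC^u\to\Lambda^mA'\ot\BC^m,\qquad
e_S\ot f_i\mapsto\sum_{v=0}^{m-1}(e_{i+v}\wedge e_S)\ot g_v .
\]
Here $f_i$ and $g_v$ are the standard basis vectors, and $e_S=e_{s_0}\wedge\dots\wedge e_{s_{m-2}}$ for $S=\{s_0<\dots<s_{m-2}\}$.

We claim that $\psi$ is injective. To a basis vector $e_Q\ot g_v$ of the target, with $Q=\{q_0<\dots<q_{m-1}\}$, attach the word $(q_0,\dots,q_v,\infty)$. Order the basis lexicographically by these words, breaking ties arbitrarily.

The complement of $S$ in $\{0,\dots,u+m-2\}$ has $u$ elements. Write its $(i+1)$-st smallest element as $i+v^*$, so that exactly $v^*$ elements of $S$ lie below it. The term $v=v^*$ of $\psi(e_S\ot f_i)$ is nonzero and has the word
\[
(s_0,\dots,s_{v^*-1},\,i+v^*,\,\infty).
\]
Consider any other nonzero term, so that $i+v\notin S$. If $v<v^*$, then more than $v$ elements of $S$ lie below $i+v$, and the word is $(s_0,\dots,s_v,\infty)$. If $v>v^*$, the word begins with $s_0,\dots,s_{v^*-1}$ and continues with a number larger than $i+v^*$. Both are larger than the word for $v^*$. So the least term is the one with $v=v^*$. It determines $S=Q\setminus\{q_v\}$ and $i=q_v-v$. Distinct basis vectors thus have distinct least terms, which proves the claim.

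The Koszul flattening is linear in the tensor, and for a rank one tensor it has rank at most $\binom{u+m-2}{m-1}$. Therefore
\[
\ur(\MM{u,m,w})\ge uw\binom{u+m-1}{m-1}\Big/\binom{u+m-2}{m-1}=(u+m-1)w .
\]
This proves Theorem \ref{koszul}. \qed

\end{document}
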